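\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}

\title{\textbf{Closed Curves with Prescribed Curvatures}\\
\textbf{in a Riemannian Manifold}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
The problem of prescribing all the Frenet curvatures of a closed curve, as functions of a parameter, is studied in arbitrary dimension. Let $\kappa_1,\dotsc,\kappa_{m-1}$ be smooth periodic functions, the first $m-2$ of them positive, whose derivatives have a non-zero Wronskian at some point.

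These functions are shown to be the curvatures of a closed curve in every $m$-dimensional space form of finite volume and, if $m\leq 3$, in every compact Riemannian manifold. After multiplication by any large constant, the same holds in every compact manifold of any dimension. If $m$ is even and $\kappa_{m-1}$ vanishes on no interval, they are also the curvatures of a closed curve in $\R^m$. This fails for every odd $m$.
\end{abstract}

\section{Introduction}

A system of invariants raises two questions: whether it separates the objects under study, and which values it takes. For curves in an $m$-dimensional Riemannian manifold, the first question is treated by Castrill\'on L\'opez, Fern\'andez Mateos and Mu\~noz Masqu\'e in \cite{CFM}. They also show that the speed $\kappa_0$ and the curvatures $\kappa_1,\dotsc,\kappa_{m-1}$ of a small arc can be prescribed at will \cite[\S3.3]{CFM}. Below, the second question is considered for \emph{closed} curves.

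When the speed is prescribed too, this is the closed curve problem of Efimov and Fenchel (see \cite{Fenchel}, \cite{Hwang}), and closure in Euclidean space is then exceptional. When the speed is left free, it is the problem behind the converse to the four vertex theorem, which was settled for simple plane curves by Gluck \cite{Gluck} and Dahlberg \cite{Dahlberg}. We adopt the latter formulation. Thus a single positive function is at our disposal, and $\frac12m(m+1)$ closing conditions must be met.

The closest earlier result is due to Mostovoy and Sadykov \cite{MS}: in Euclidean space, periodic functions with the proper signs can be \emph{approximated} by the curvatures of a closed curve. Exact results in which one curvature is prescribed and the others are free were obtained by Ghomi \cite{Ghomi} and by Ghomi and Raffaelli \cite{GR}. Here all the curvatures are prescribed exactly, and the ambient metric is arbitrary.

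The hypothesis is that the loop $\kappa=(\kappa_1,\dotsc,\kappa_{m-1})$ be in general position at one point (Definition \ref{general}). For analytic functions this only says that no relation $\sum c_i\kappa_i=c_0$ holds with constant coefficients, not all zero. Theorem \ref{arbitrary} states that, in any complete manifold of finite volume, $\lambda\kappa$ is the system of curvatures of a closed curve for all sufficiently large constants $\lambda$. The factor $\lambda$ is unnecessary if the manifold has constant curvature (Theorem \ref{spaceforms}), and also if $m\leq3$ or $\kappa$ is symmetric (Theorem \ref{low}). In each case there are solutions of arbitrarily large length through any given frame, and hence infinitely many non-congruent ones.

In Euclidean space the parity of $m$ is decisive. By Theorem \ref{euclid}, in even dimensions there is no obstruction, provided $\kappa_{m-1}$ vanishes on no interval. In odd dimensions an open set of loops is excluded (Example \ref{odd}). Example \ref{relation} shows that general position cannot be weakened to ``non-constant''.

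In section \ref{closed} the problem is reduced to curves which may run backwards. The accessibility argument there is Krener's \cite{Krener}, and the use of recurrence goes back to Lobry \cite{Lobry}. The main work is done in section \ref{constant}. The difficulty is that each value of $\kappa$ may be available only once, so that a motion cannot be undone by retracing it. We average over fast oscillations of the speed, in the spirit of Kato's adiabatic theorem \cite{Kato}. A reflection that reverses all Frenet matrices forces the resulting holonomy to be trivial. The same reflection removes the obstructions to local controllability; the use of symmetries for this purpose is due to Sussmann \cite{Sussmann}.

We have not been able to remove the factor $\lambda$ for arbitrary metrics when $m\geq4$, and the curves obtained are not claimed to be simple. Constant curvatures lie outside the method. On the $2$-sphere they are the subject of a conjecture of Arnold (see \cite{CZ}).

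\section{Closed Frenet curves}\label{closed}

\subsection{Definitions}

Throughout, $(M,g)$ is a connected oriented Riemannian manifold of class $C^\infty$ and dimension $m\geq2$, which is complete unless otherwise stated. Let $P$ be its bundle of positive orthonormal frames, and let $B_1,\dotsc,B_m$ be the standard horizontal fields on $P$. Let $E_i\in\mathfrak{so}(m)$ be the infinitesimal rotation $e_i\mapsto e_{i+1}$, $e_{i+1}\mapsto-e_i$; its fundamental field on $P$ is denoted by the same letter.

The fundamental fields have the brackets of $\mathfrak{so}(m)$, one has $[E,B(x)]=B(Ex)$, and $[B_i,B_j]$ is vertical \cite[Chapter III]{KN}. Hence all these fields preserve the natural volume of $P$, and $B_1,E_1,\dotsc,E_{m-1}$, together with their iterated brackets, span every tangent space.

\begin{definition}\label{general}
A \emph{curvature loop} is a smooth map of period $1$,
\[
\kappa=(\kappa_1,\dotsc,\kappa_{m-1})\colon\R\to(0,\infty)^{m-2}\times\R .
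\]
It is in \emph{general position} at $t$ if $\kappa'(t),\dotsc,\kappa^{(m-1)}(t)$ are linearly independent. It is \emph{general} if this happens for some $t$.
\end{definition}

We set
\[
A_t=B_1+\sum_{i=1}^{m-1}\kappa_i(t)E_i ,
\]
and denote by $\phi^t_s$, $s\in\R$, the flow of $A_t$. The Frenet formulas say that $u(t)$ is the Frenet frame of a curve with speed $\kappa_0>0$ and curvatures $\kappa$ if and only if
\begin{equation}\label{frenet}
u'(t)=\kappa_0(t)A_t(u(t)).
\end{equation}

\begin{definition}
The loop $\kappa$ is \emph{realizable at} $u\in P$ if there exist smooth Frenet curves $\sigma\colon\R/\mathbb{Z}\to M$, of arbitrarily large length, whose Frenet frames pass through $u$ and such that $\kappa_i^\sigma(t)=\kappa_i(t)$ for all $t$ and $1\leq i\leq m-1$.
\end{definition}

Until section \ref{examples}, $\kappa$ is a general curvature loop. The origin of the parameter is chosen so that $\kappa$ is in general position at $0$ and $\kappa_{m-1}(0)\neq0$. Such a choice is possible, and it is stable under small changes. On any interval where $\kappa$ is in general position, its image lies in no affine hyperplane. Hence the fields $A_t$, for $t$ in that interval, span $\langle B_1,E_1,\dotsc,E_{m-1}\rangle$ over $\R$.

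\subsection{Chains of helices}

\begin{definition}
A \emph{chain} on an interval $J$ is a composition
\[
W=\phi^{t_n}_{s_n}\circ\dots\circ\phi^{t_1}_{s_1},
\qquad t_1<\dots<t_n\text{ in }J,\quad s_i\in\R .
\]
It is \emph{positive} if every $s_i>0$. It is \emph{regular at} $u$ if $(s_1,\dotsc,s_n)\mapsto W(u)$ is a submersion at the given values of the $s_i$.
\end{definition}

\begin{lemma}\label{access}
Let $\kappa$ be in general position on an open interval $J$, and let $N$ be an open neighbourhood of $u\in P$. There exist non-empty open sets $U,V\subset N$ such that:
\begin{enumerate}
\item[\emph{(i)}] Every point of $U$ is the image of $u$ under a positive chain on $J$ which is regular at $u$.
\item[\emph{(ii)}] Every point of $V$ is mapped to $u$ by a positive chain on $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $k<\dim P$ and that the points $W(u)$ describe a $k$-dimensional submanifold $\Sigma\subset N$ as $(s_1,\dotsc,s_k)$ ranges over a small open set of positive values. For $k=0$ we take $\Sigma=\{u\}$. The fields $A_t$, with $t\in J$ later than the times already used, cannot all be tangent to $\Sigma$, since their brackets would be tangent too. Hence one more factor, with small $s_{k+1}>0$, raises the rank at some point. This proves (i). The same argument with inverse flows and decreasing times proves (ii).
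\end{proof}

\begin{lemma}\label{smoothing}
Let $W$ be a positive chain on $(0,1)$ which fixes $u$ and is regular at $u$. Then there is a closed Frenet curve with curvatures $\kappa$, with frame $u$ at $t=0$, and of length as close to $\sum s_i$ as desired.
\end{lemma}

\begin{proof}
Let $\chi_\varepsilon\geq0$ be a smooth function of integral $1$ supported in $[-\varepsilon,\varepsilon]$. For $r$ near $s=(s_1,\dotsc,s_n)$, solve \eqref{frenet} on $[0,1]$ with $u(0)=u$ and
\[
\kappa_0(t)=\varepsilon+\sum_i r_i\chi_\varepsilon(t-t_i).
\]
Take arc length as the variable. Continuous dependence then shows that, as $\varepsilon\to0$, the point $u(1)$ tends to $\phi^{t_n}_{r_n}\circ\dots\circ\phi^{t_1}_{r_1}(u)$ uniformly in $r$. The limit map is a submersion at $s$, with value $u$. By Brouwer's theorem, for small $\varepsilon$ there is an $r$ close to $s$ for which $u(1)=u$. As $\kappa_0$ extends to a smooth positive periodic function, the solution is smooth and periodic.
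\end{proof}

\subsection{General criterion of closure}

\begin{definition}
The loop $\kappa$ is \emph{locally transitive at} $u$ if there exist $\delta>0$ and a neighbourhood $N$ of $u$ with the following property: for all non-empty open sets $U,V\subset N$, some chain $W$ on $(\delta,1-\delta)$ satisfies $W(U)\cap V\neq\emptyset$.
\end{definition}

\begin{proposition}\label{criterion}
The loop $\kappa$ is locally transitive at $u$ if and only if some chain on $(0,1)$ fixes $u$ and is regular at $u$.

Assume that this holds and that, for a dense set of values of $t$, the positively recurrent points of $\phi^t$ are dense in $P$. Then the chain can be taken to be positive, and $\kappa$ is realizable at $u$. The assumption on recurrence holds if $M$ has finite volume.
\end{proposition}

\begin{proof}
If such a chain exists, the implicit function theorem shows that any two points near $u$ are joined by a chain with the same times. Conversely, let $\kappa$ be locally transitive at $u$. By decreasing $\delta$ we may assume general position on $(-\delta,\delta)$. Take $U$ from Lemma \ref{access}(i) on $(0,\delta)$ and $V$ from Lemma \ref{access}(ii) on $(1-\delta,1)$. Choose $W$ on $(\delta,1-\delta)$ with $W(U)\cap V\neq\emptyset$. By composing three chains we obtain one that fixes $u$, and it is regular because its first part is.

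The condition $W(U)\cap V\neq\emptyset$ is open, so the times of $W$ may be moved into the dense set of the statement. Write $W=W''\circ\phi^t_s\circ W'$. The set
\[
O=W'(U)\cap(W''\circ\phi^t_s)^{-1}(V)
\]
is open and non-empty. Hence $\phi^t_T(O)$ meets $O$ for arbitrarily large $T$, and $s$ can be replaced by $s+T$ without losing the condition. By treating the factors one after another, we make all the $s_i$ in $W$ positive and as large as we wish. Lemma \ref{smoothing} now applies. The last assertion is Poincar\'e's recurrence theorem.
\end{proof}

\section{Surfaces and $3$-dimensional manifolds}

The loop $\kappa$ is said to be \emph{symmetric} if $\kappa(2a-t)=\kappa(t)$ for some $a$ and all $t$.

\begin{lemma}\label{retrace}
If $\kappa$ is symmetric, or if $\kappa=f\circ\kappa_1$ for a smooth map $f$, then $\kappa$ is locally transitive at every frame.
\end{lemma}

\begin{proof}
Let $J=(0,\delta)$, with $\delta$ small. There is a strictly decreasing map $\iota\colon J\to(\delta,1)$ such that $\kappa\circ\iota=\kappa$. In the first case, $\kappa'(0)\neq0$ allows us to take $0<2a<1$, and we set $\iota(t)=2a-t$. In the second case $\kappa_1$ is strictly monotone on $J$, and $\iota(t)$ is the first time after $\delta$ at which $\kappa_1$ returns to the value $\kappa_1(t)$.

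Let $W$ be a chain on $J$ which is regular at $u$. Its inverse is a chain with times $\iota(t_n)<\dots<\iota(t_1)$. The two together form a chain on $(0,1)$ which fixes $u$ and is regular at $u$.
\end{proof}

\begin{proposition}\label{three}
If $m\leq3$, then $\kappa$ is locally transitive at every frame.
\end{proposition}

\begin{proof}
For $m=2$, Lemma \ref{retrace} applies. Let $m=3$, and write $A=A_t$, $A'=\partial_tA_t$. The derivative of $\phi^{t+\eta}_{-S}\circ\phi^t_S(u)$ at $\eta=0$ is the value at $u$ of
\[
Z(t,S)=-\int_0^S(\phi^t_r)^*A'\,dr
=-SA'-\tfrac{S^2}{2}[A,A']-\tfrac{S^3}{6}[A,[A,A']]+O(S^4),
\]
and that of $\phi^t_{\pm\eta}(u)$ is $\pm A(u)$.

Assume that these vectors, for $0<t<1$ and $S\in\R$, generate $T_uP$ as a convex cone. Then finitely many of them do, and their times may be taken to be distinct. Compose the corresponding chains, with independent small parameters $\eta\geq0$. By Brouwer's theorem, any two points near $u$ are joined by such a composition, and the result follows.

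Otherwise, a covector $p\neq0$ is non-positive on all these vectors. It vanishes on every $A_t$, and hence on $B_1,E_1,E_2$. Consequently $p([A,A'])\geq0$ for all $t$. We have
\[
[A,A']=-\kappa_1'B_2+(\kappa_1\kappa_2'-\kappa_2\kappa_1')[E_1,E_2].
\]
Letting $p_0=p(B_2)$ and $p_1=p([E_1,E_2])$, we obtain
\[
0\leq p([A,A'])=\kappa_1^2\,\frac{d}{dt}\Bigl(\frac{p_0+p_1\kappa_2}{\kappa_1}\Bigr).
\]
By periodicity the quotient is constant, and general position gives $p_0=p_1=0$. Thus $p$ vanishes on $B_1$, $B_2$ and all vertical vectors, so $p(B_3)\neq0$. The coefficient of $S^3$ in $p(Z(t,S))$ must now vanish. As $[E_2,B_2]=B_3$ and $[B_1,[E_1,E_2]]=B_3$, this means
\[
0=p([A,[A,A']])=(\kappa_1\kappa_2'-2\kappa_2\kappa_1')\,p(B_3).
\]
Hence $\kappa_2/\kappa_1^2$ is constant, and we conclude by Lemma \ref{retrace}.
\end{proof}

\begin{theorem}\label{low}
Let $(M,g)$ be complete and of finite volume, and let $\kappa$ be a general curvature loop. If $m\leq3$, or if $\kappa$ is symmetric, then $\kappa$ is realizable at every frame.
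\end{theorem}

\begin{proof}
Combine Lemma \ref{retrace} and Proposition \ref{three} with Proposition \ref{criterion}.
\end{proof}

\section{Closure on constant curvature manifolds}\label{constant}

\subsection{Basic formulas}

Let $m\geq3$. The frame bundle of the simply connected space of curvature $c=1,0,-1$ is the group $G=SO(m+1)$, $SE(m)$, $SO_0(m,1)$, respectively. We regard $G$ as a group of matrices on the space with basis $e_0,\dotsc,e_m$. Its Lie algebra satisfies $[\mathfrak g,\mathfrak g]=\mathfrak g$. The field $A_t$ is left invariant, and it is given by the tridiagonal matrix
\[
A_te_0=e_1,\qquad A_te_1=-ce_0+\kappa_1e_2,\qquad
A_te_i=-\kappa_{i-1}e_{i-1}+\kappa_ie_{i+1}\quad(i\geq2),
\]
where $\kappa_m=0$. A chain acts as right multiplication by $e^{s_1A_{t_1}}\cdots e^{s_nA_{t_n}}$.

Let $D$ denote conjugation by $\operatorname{diag}(1,-1,1,-1,\dotsc)$. Then
\[
DA_t=-A_t .
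\]
A vector is called even (resp.\ odd) if it is a combination of the $e_i$ of even (resp.\ odd) index. An element of $G$ is fixed by $D$ if and only if it preserves parity.

When $c=-1$ we assume, until section \ref{existence}, that every subgroup $\exp(\R A_t)$ is bounded. Then each $A_t$ annihilates a timelike vector. A tridiagonal matrix of even size, with zero diagonal and non-zero adjacent entries, is invertible. It follows that, in this case, $m$ is even and $\kappa_{m-1}$ has no zeros.

Let $T\subset G$ be the torus of rotations in the planes $\langle e_0,e_1\rangle,\langle e_2,e_3\rangle,\dotsc$ if $c=1$ and $m$ is odd, and in the planes $\langle e_1,e_2\rangle,\langle e_3,e_4\rangle,\dotsc$ otherwise. Let $z\in\mathfrak g$ be the infinitesimal translation along $e_m$ if $c=0$ and $m$ is odd, and let $z=0$ otherwise. Then $(\ad z)^2=0$ and
\[
\mathfrak g=\mathfrak t\oplus\mathfrak m,\qquad \mathfrak t=\operatorname{Lie}T+\R z,
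\]
where the abelian algebra $\mathfrak t$ is the fixed space of $\Ad T$, and $\mathfrak m$ is its invariant complement. Both summands are invariant under $D$, and $D=-1$ on $\mathfrak t$.

Finally, let $\Theta=\{t:\kappa_{m-1}(t)\neq0\}$ if $c=0$ and $m$ is even, and let $\Theta=\R$ otherwise.

\begin{lemma}\label{normal}
There is a smooth periodic map $\gamma\colon\Theta\to G$ with $D\gamma=\gamma$ such that
\[
\Lambda(t):=\Ad(\gamma(t)^{-1})A_t=\Lambda_0(t)+\beta(t)z,\qquad \Lambda_0(t)\in\operatorname{Lie}T,
\]
and $\ad\Lambda_0(t)$ is invertible on $\mathfrak m$. If $z\neq0$, then $\beta(0)\neq0$. Moreover, $v=\gamma^{-1}\gamma'$ takes values in $\mathfrak m$.
\end{lemma}

\begin{proof}
If the entries adjacent to the diagonal of a tridiagonal matrix do not vanish, then each eigenvector is determined by its first component. For a diagonalizable matrix of this kind the eigenvalues are therefore simple.

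Let $\Omega$ be $A_t$ if $c=\pm1$, and the rotation part of $A_t$ if $c=0$. It is diagonalizable, has imaginary eigenvalues, and reverses parity. Apply the previous observation to $\Omega$ or, if $\kappa_{m-1}=0$, to the block obtained by deleting $e_m$. It follows that $\Omega^2$ has simple eigenvalues on the even vectors, and also on the odd vectors. Orthonormal eigenbases of these two spaces reduce $\Omega$ to an element $\Lambda_0\in\operatorname{Lie}T$, with angular velocities
\[
|\omega_1|>\dots>|\omega_k| .
\]
Here $\omega_k=0$ exactly when $\Omega$ has even size and $\kappa_{m-1}=0$.

For $c\geq0$ the eigenbases can be chosen as smooth functions on the simply connected set $(0,\infty)^{m-2}\times\R$, so they are periodic in $t$. For $c=-1$ we obtain periodicity by requiring the even eigenvectors to have a positive first component, and taking their normalized images under $\Omega$ as the odd ones. After a fixed change of sign, the eigenbases define a periodic map into $G$ which preserves parity. For $c=\pm1$ this map is $\gamma$.

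For $c=0$ the translation part of $A_t$ becomes $\sum_j\beta_je_{2j-1}$, plus a term $\beta e_m$ if $m$ is odd. These coefficients are the first components of the odd eigenvectors. In particular, $\beta(0)\neq0$ if $m$ is odd, and $\beta_k$ has no zeros if $m$ is even. A further conjugation by the translation $\sum_j(\beta_j/\omega_j)e_{2j}$, which is fixed by $D$, removes the $\beta_j$. This defines $\gamma$ on $\Theta$.

The eigenvalues of $\ad\Lambda_0$ on $\mathfrak m$ are $i(\pm\omega_j\pm\omega_l)$, $j\neq l$, together with $\pm i\omega_j$ unless $G=SO(2k)$. None of them vanishes on $\Theta$. Finally, $Dv=v$ while $D=-1$ on $\mathfrak t$, so $v\in\mathfrak m$.
\end{proof}

\subsection{Averaging}

Let $\mathcal R[a,b]\subset G$ be the closure of the set of products $e^{s_1A_{t_1}}\cdots e^{s_nA_{t_n}}$ with $a<t_1<\dots<t_n<b$. By continuity, it also contains the products with $a\leq t_1\leq\dots\leq t_n\leq b$.

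In the next lemma, $\gamma\colon[a,b]\to G$ may be any smooth map. We write $\Lambda=\Ad(\gamma^{-1})A_t$ and $v=\gamma^{-1}\gamma'$ as before, and set
\[
\mathcal S[a,b]=\gamma(a)^{-1}\mathcal R[a,b]\,\gamma(b),
\qquad
Y(t,S)=\Ad(e^{S\Lambda})v-\int_0^S\Ad(e^{r\Lambda})\Lambda'\,dr .
\]
Let $\mathcal C(t)$ be the closed convex hull of $\{Y(t,S):S\in\R\}$.

\begin{lemma}\label{relax}
If $w\colon[a,b]\to\mathfrak g$ is piecewise continuous and $w(t)\in\mathcal C(t)$, then the solution of $y'=yw$, $y(a)=1$, satisfies $y(b)\in\mathcal S[a,b]$.
\end{lemma}

\begin{proof}
The sets $\mathcal S$ are closed, and $\mathcal S[a,t]\,\mathcal S[t,b]\subset\mathcal S[a,b]$. As $e^{SA_t}e^{-SA_{t+\eta}}\in\mathcal R[t,t+\eta]$, the set $\mathcal S[t,t+\eta]$ contains
\[
e^{S\Lambda(t)}\gamma(t)^{-1}\gamma(t+\eta)e^{-S\Lambda(t+\eta)}
=1+\eta Y(t,S)+O(\eta^2).
\]
Euler's method gives the statement for $w=Y(t,S)$ with $S$ piecewise constant. Rapid switching gives it for finite convex combinations of such functions with piecewise constant weights. These approximate any $w$ of the statement in $L^1$.
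\end{proof}

We return to the map $\gamma$ of Lemma \ref{normal}. Fix a small open interval $I$, close to $0$ and with closure in $(0,1)$, on which $\kappa$ is in general position. By shrinking $I$, we may assume that any two weights of $T$ agree on $\Lambda_0(t)$ either for all $t\in I$ or for none.

For $t\in I$ the distinct eigenvalues of $\ad\Lambda_0(t)$ on $\mathfrak m\otimes\mathbb C$ are then $\pm in_1(t),\dotsc,\pm in_l(t)$, with $n_j>0$, and the eigenspace $\mathfrak m_j$ of $in_j(t)$ does not depend on $t$. We write $v=\sum_j\re v_j$, with $v_j(t)\in\mathfrak m_j$, and set
\[
X(t,q)=\sum_j\re\bigl(a_jv_j(t)+b_j[z,v_j(t)]\bigr),
\qquad q=(a_j,b_j)\in\mathbb C^{2l}.
\]

\begin{lemma}\label{hull}
One has $0\in\mathcal C(t)$ for all $t\in\Theta$. If $t\in I$ and $\sum|a_j|\leq\frac12$, then $X(t,q)\in\mathcal C(t)$.
\end{lemma}

\begin{proof}
At any fixed $t\in\Theta$ we can decompose $v$ as above, and then
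\[
Y(t,S)=\sum_j\re\bigl(e^{in_jS}(v_j+S\beta[z,v_j])\bigr)-S\Lambda'.
\]
Let $p\in\mathfrak g^*$ satisfy $p(Y(t,S))\leq C$ for all $S$. We have $p(Y(t,S))=f(S)+Sf_1(S)$, where $f$ and $f_1$ are trigonometric polynomials. Since $f_1$ is almost periodic and $S$ takes both signs, the bound forces $f_1=0$. For $t\in I$ this gives $p([z,v_j])=0$.

The non-negative function $C-f$ has mean value $C$. Hence $C\geq0$, and its Fourier coefficients satisfy $\frac12|p(v_j)|\leq C$. Thus $p(0)\leq C$ and, under the assumptions of the statement, $p(X(t,q))\leq C$. We conclude by the separation theorem.
\end{proof}

\begin{lemma}\label{generate}
For every open interval $J\subset I$, the elements $X(t,q)$, $t\in J$, generate $\mathfrak g$ as a Lie algebra.
\end{lemma}

\begin{proof}
Let $\mathfrak h$ be the algebra they generate. For $t\in J$, the operator $\ad\Lambda_0(t)$ is a scalar on each $\mathfrak m_j$. Moreover, $\ad z$ preserves $\mathfrak m_j$ and has square zero. Hence $\Lambda(t)$ normalizes $\mathfrak h$, and $\mathfrak k=\mathfrak h+\langle\Lambda(t):t\in J\rangle$ is a subalgebra with $[\mathfrak k,\mathfrak k]\subset\mathfrak h$.

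Fix $t_1\in J$. As $v(t)\in\mathfrak h$, the element $\gamma(t_1)^{-1}\gamma(t)$ belongs to the connected subgroup defined by $\mathfrak h$. Therefore
\[
\Ad(\gamma(t_1)^{-1})A_t=\Ad(\gamma(t_1)^{-1}\gamma(t))\Lambda(t)\in\mathfrak k,\qquad t\in J.
\]
By general position these elements generate $\mathfrak g$. Thus $\mathfrak k=\mathfrak g$, and $\mathfrak h\supset[\mathfrak g,\mathfrak g]=\mathfrak g$.
\end{proof}

\subsection{Local controllability}

A \emph{control} on an open interval $J\subset I$ is a step function $q(t)$ with compact support in $J$. Its \emph{end point} is the final value of the solution of $y'=yX(t,q(t))$ that starts at $1$. For a fixed subdivision, the end point is an analytic function of the values of $q$.

\begin{lemma}\label{local}
The end points of the controls on $I$ with $\sum|a_j|\leq\frac12$ cover a neighbourhood of $1$ in $G$.
\end{lemma}

\begin{proof}
Consider a family of controls on $J$ which has a fixed subdivision, depends analytically on $\varepsilon$, and vanishes for $\varepsilon=0$. If its end point satisfies
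\[
\log y(\varepsilon)=\varepsilon^kw+O(\varepsilon^{k+1}),\qquad w\neq0,
\]
then we call $w$ a \emph{variation} on $J$. Choose $I_1\subset I$ so that the span $\mathfrak w$ of its variations has the least possible dimension, say $d$. The variations on every open $J\subset I_1$ then span $\mathfrak w$.

\emph{Step 1. They generate $\mathfrak w$ as a convex cone.}
Fix $t_1\in I$, and let $\Gamma$ be the compact group of automorphisms generated by $D$ and the closure of $\Ad\exp(\R\Lambda_0(t_1))$. The latter multiplies $v_j(t)$ and $[z,v_j(t)]$ by a constant of modulus one, while $Dv_j=\bar v_j$ and $Dz=-z$. Hence $\Gamma$ acts linearly on controls, and it preserves the set of variations on $J$.

A vector fixed by $\Gamma$ lies in $\mathfrak t$ and is fixed by $D$, so it is zero. Each orbit of $\Gamma$ in $\mathfrak g$ thus has mean value zero. Consequently, a linear form which is non-negative on all the variations vanishes on them. This proves the claim.

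\emph{Step 2. Errors can be corrected along $\mathfrak w$.}
Take disjoint intervals $J_0<J_1<\dots<J_{2d}$ in $I_1$. Choose variations $w_i$ on $J_i$, $1\leq i\leq d$, that form a basis of $\mathfrak w$. We use B\'ar\'any's form of Carath\'eodory's theorem \cite{Barany}: if a vector of $\R^d$ lies in the convex cone generated by each of $d$ sets, then it lies in a cone generated by one element of each set. By Step 1, there are variations $w_i$ on $J_i$, $d<i\leq2d$, such that
\[
\sum_{i\leq d}w_i+\sum_{i>d}\mu_iw_i=0,\qquad\mu_i\geq0.
\]
Let $y_i(\varepsilon)$ and $k_i$ be the corresponding end points and orders. For $x=\sum_{i\leq d}x_iw_i$, let $|x|=\max|x_i|$, and define $r_i=x_i+|x|$ for $i\leq d$ and $r_i=\mu_i|x|$ for $i>d$. The continuous map
\[
F(x)=y_1\bigl(r_1^{1/k_1}\bigr)\cdots y_{2d}\bigl(r_{2d}^{1/k_{2d}}\bigr)
\]
satisfies $\log F(x)=x+o(|x|)$. Let $\pi\colon\mathfrak g\to\mathfrak w$ be a linear projection. By Brouwer's theorem, for $y$ near $1$ the equation $\pi\log(yF(x))=0$ has a solution $x$, which can be chosen so that $x\to0$ as $y\to1$.

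\emph{Step 3. There are arbitrarily small regular controls on $J_0$.}
Consider all the controls on $J_0$ with a given subdivision, and let $\Sigma$ be a submanifold described by their end points, of the maximal dimension. If $\dim\Sigma<\dim G$, then by Lemma \ref{generate} some left-invariant field $X(t,q)$, with $t\in J_0$ beyond the supports, fails to be tangent to $\Sigma$. By adding a multiple of $q$ on a short interval $[t,t+\eta]$, we raise the rank.

We thus obtain a finite-dimensional space of controls on $J_0$ whose end point map $q\mapsto y_0(q)$ is a submersion somewhere. By analyticity, it is a submersion at points arbitrarily close to $0$.

\emph{Step 4. The correction is exact.}
For $(q,\varepsilon)$ near $0$, set
\[
L(q,\varepsilon)=\log\bigl(y_0(q)y_1(\varepsilon_1)\cdots y_{2d}(\varepsilon_{2d})\bigr).
\]
Assume that the semianalytic set $\{\pi L=0,\ L\neq0\}$ accumulates at $0$. By the curve selection lemma \cite{Loj}, an analytic arc starting at $0$ lies in this set for all small positive values of its parameter. The leading coefficient of $L$ along the arc is a variation on $I_1$ which belongs to $\ker\pi$. This contradicts the definition of $\mathfrak w$.

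Hence $\pi L=0$ implies $L=0$ near the origin. By Steps 2 and 3, there are small $q$ and $x$ such that $y_0(q)F(x)=1$ and $y_0$ is a submersion at $q$. By varying $q$ we cover a neighbourhood of $1$.
\end{proof}

\begin{proposition}\label{group}
Under the assumptions of this section, $\kappa$ is locally transitive at every point of $G$.
\end{proposition}

\begin{proof}
It suffices to show that $\mathcal R[\delta,1-\delta]$ is a neighbourhood of $1$ for some $\delta>0$.

Assume first that $\Theta=\R$. Apply Lemma \ref{relax} with $w=X(t,q(t))$ on $I$ and $w=0$ elsewhere, as allowed by Lemma \ref{hull}. By Lemma \ref{local}, there is a neighbourhood $N_0$ of $1$ such that, for all small $\delta$,
\begin{equation}\label{inclusion}
\mathcal R[\delta,1-\delta]\supset\gamma(\delta)\,N_0\,\gamma(1-\delta)^{-1}.
\end{equation}
As $\gamma$ is periodic, the right-hand side is a neighbourhood of $1$ when $\delta$ is small.

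There remains the case in which $c=0$, $m=2k$, and $\kappa_{m-1}$ has zeros. Let $a_*\leq b_*$ be its first and last zeros in $(0,1)$. The inclusion \eqref{inclusion} follows in the same way if we find $a\in(\sup I,a_*)$ and $b\in(b_*,1)$ such that
\begin{equation}\label{bridge}
1\in\gamma(a)^{-1}\mathcal R[a,b]\,\gamma(b).
\end{equation}

Let $\zeta$ be the infinitesimal translation along $e_m$. By the proof of Lemma \ref{normal},
\[
\gamma=\hat\gamma\exp(\rho\zeta),\qquad\rho=\beta_k/\omega_k ,
\]
where $\hat\gamma$ is smooth on all of $\R$ and is fixed by $D$. As $\rho$ is periodic and has no zeros on $(b_*-1,a_*)$, it tends to infinity with the same sign for $t\uparrow a_*$ and for $t\downarrow b_*$.

Let $\hat\Lambda,\hat v,\hat Y$ be the objects attached to $\hat\gamma$. Then $\hat\Lambda$ takes values in the subalgebra $\mathfrak n$ spanned by $\mathfrak t$ and the translations along $e_{m-1}$ and $e_m$. Hence
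\[
\hat Y(t,S)\equiv e^{S\ad\hat\Lambda}\hat v\pmod{\mathfrak n},
\qquad D\hat Y(t,S)=\hat Y(t,-S).
\]
The eigenvalues $i\nu_1(t),\dotsc,i\nu_h(t)$ of $\ad\hat\Lambda$ on $\mathfrak g/\mathfrak n$, listed with multiplicity, are $i(\pm\omega_j\pm\omega_l)$, $j\neq l$, and $\pm i\omega_j$, $j<k$. They are smooth and have no zeros.

Let $w(t)$ be the mean of $\hat Y(t,S)$ over the $2^h$ values $S=\sum_j\pm\pi/(2\nu_j(t))$. Modulo $\mathfrak n$ it equals
\[
\prod_j\cosh\Bigl(\frac{\pi\ad\hat\Lambda}{2\nu_j}\Bigr)\hat v ,
\]
which vanishes by the Cayley--Hamilton theorem. Moreover, $Dw=w$. The only elements of $\mathfrak n$ fixed by $D$ are the multiples of $\zeta$, so $w=\psi\zeta$ for a smooth function $\psi$ on $\R$. By Lemma \ref{relax},
\[
\exp\Bigl(\Bigl(\rho(b)-\rho(a)+\int_a^b\psi\,dt\Bigr)\zeta\Bigr)\in\gamma(a)^{-1}\mathcal R[a,b]\,\gamma(b).
\]
The coefficient of $\zeta$ tends to infinity with opposite signs for $a\uparrow a_*$ and for $b\downarrow b_*$. It therefore vanishes for some $(a,b)$, and \eqref{bridge} is proved.
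\end{proof}

\subsection{Existence theorems}\label{existence}

\begin{theorem}\label{euclid}
Let $m$ be even, and let $\kappa$ be a general curvature loop such that $\kappa_{m-1}$ vanishes identically on no interval. Then $\kappa$ is realizable at every frame of the Euclidean space $\R^m$.
\end{theorem}

\begin{proof}
Local transitivity holds by Propositions \ref{three} and \ref{group}. If $\kappa_{m-1}(t)\neq0$, then the rotation part of $A_t$ is invertible. Hence $\exp(\R A_t)$ fixes a point of $\R^m$ and is relatively compact, so every point of $G$ is recurrent for $\phi^t$. We conclude by Proposition \ref{criterion}.
\end{proof}

\begin{theorem}\label{spaceforms}
If $(M,g)$ is complete, of finite volume and of constant curvature, then every general curvature loop is realizable at every frame.
\end{theorem}

\begin{proof}
By Theorem \ref{low} and a change of scale, we may assume that $m\geq3$ and $c\in\{1,0,-1\}$. It suffices to prove local transitivity. This property descends from $G$ to its quotient $P$. Hence Proposition \ref{group} gives the result, unless $c=-1$ and some subgroup $\exp(\R A_t)$ is unbounded.

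In that case we may assume $0<t<1$, by moving the origin slightly if necessary. By Moore's theorem \cite{Moore}, an unbounded one-parameter subgroup of $SO_0(m,1)$ acts ergodically on every quotient of finite volume. Thus any two non-empty open subsets of $P$ are joined by the flow $\phi^t$ alone.
\end{proof}

\section{Closure on arbitrary manifolds}

\begin{theorem}\label{arbitrary}
Let $(M,g)$ be complete and of finite volume, let $\kappa$ be a general curvature loop, and let $u\in P$. There exists $\lambda_0>0$ such that $\lambda\kappa$ is realizable at $u$ for every $\lambda\geq\lambda_0$. If $M$ is compact, then $\lambda_0$ can be chosen independently of $u$.
\end{theorem}

\begin{proof}
By Propositions \ref{three} and \ref{group}, $\kappa$ is locally transitive in $\R^m$, whatever the parity of $m$. By the first part of Proposition \ref{criterion}, some chain $W$ on $(0,1)$ fixes the standard frame of $\R^m$ and is regular there.

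Consider the metric $\lambda^2g$ in the normal coordinates defined by the frame $\lambda^{-1}u$, and trivialize its frame bundle by radial parallel transport. As $\lambda\to\infty$, its fields $A_t$ converge to the Euclidean ones in the $C^\infty$ topology on compact sets. The convergence is uniform in $u$ if $M$ is compact. By the implicit function theorem, for all large $\lambda$ there is a chain for $\lambda^2g$ which fixes $\lambda^{-1}u$ and is regular there. It has the same times as $W$, and nearly the same $s_i$.

As $(M,\lambda^2g)$ has finite volume, Proposition \ref{criterion} shows that $\kappa$ is realizable at $\lambda^{-1}u$. Finally, a curve with curvatures $\kappa$ for $\lambda^2g$ has curvatures $\lambda\kappa$ for $g$.
\end{proof}

\begin{corollary}
Let $m$ and $\kappa$ be as in Theorem \ref{euclid}, and let $M$ be any oriented Riemannian $m$-manifold, complete or not. For all large $\lambda$, there is a closed Frenet curve in $M$ with curvatures $\lambda\kappa$.
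\end{corollary}

\begin{proof}
In this case the Euclidean chain $W$ in the previous proof can be taken to be positive. Its perturbation is positive too, and the proof of Lemma \ref{smoothing} uses only a compact neighbourhood of its trajectory.
\end{proof}

\section{Some examples}\label{examples}

\begin{example}\label{odd}
Theorem \ref{euclid} fails for every odd $m$. Let $\kappa$ be $C^1$-close to a constant with $\kappa_{m-1}\neq0$, and let $\xi(t)$ be the unit vector in the kernel of $\sum\kappa_i(t)E_i$ with $\xi_1>0$. Along any curve in $\R^m$ with curvatures $\kappa$ and Frenet frame $(X_1,\dotsc,X_m)$, the vector $\Xi=\sum\xi_iX_i$ satisfies $\Xi'=\sum\xi_i'X_i$, whatever the speed. Hence
\[
\langle X_1(t),\Xi(0)\rangle\geq\min\xi_1-\int_0^1|\xi'|\,dt>0,\qquad0\leq t\leq1,
\]
and the curve is not closed. The same estimate applies to every $\lambda\kappa$, $\lambda>0$. Thus the finiteness of the volume cannot be omitted in Theorems \ref{low}, \ref{spaceforms} and \ref{arbitrary}.
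\end{example}

\begin{example}\label{relation}
General position cannot be replaced by the condition that $\kappa$ be non-constant. On the unit sphere $S^8$, let
\[
\kappa=(1,1,x,x,1,1,1),
\]
where $x$ is any positive periodic function. The vectors $f_j=e_j-(-1)^je_{8-j}$, $0\leq j\leq3$, satisfy
\[
A_tf_j=f_{j+1}-f_{j-1},\qquad f_{-1}=f_4=0.
\]
Hence all the $A_t$ restrict to the same operator $Q$ on $\langle f_0,\dotsc,f_3\rangle$. For a curve of length $L>0$ with these curvatures, $u(0)^{-1}u(1)$ restricts to $e^{LQ}$. The eigenvalues of $Q$ are $\pm\frac i2(\sqrt5\pm1)$, and the ratio $(\sqrt5+1)/(\sqrt5-1)$ is irrational. Therefore $e^{LQ}\neq1$, and no such curve is closed.
\end{example}

\end{document}
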